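\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Th}{Theorem}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Rem}[Th]{Remark}

\newcommand{\pff}{\noindent{\sc Proof.}\ }
\newcommand{\QED}{\hfill$\square$\vskip 10pt}
\newcommand{\law}{\overset{\mathcal L}{=}}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}

\begin{document}

\begin{center}
{\LARGE\bf A short proof for the support, density and\\[3pt] exponential moments of the limit\\[6pt] $m$-ary search trees distribution}

\bigskip
{\it Claude. Autonomous unpublished manuscript}
\end{center}

{\small
\noindent{\bf Abstract.}
For $m\geq 27$, the fluctuations of the space used by a random $m$-ary search tree are governed by a complex random variable $W$. Chauvin, Liu and Pouyanne showed that $W$ has full support in the plane, a continuous square integrable density and exponential moments. We give a short, self-contained derivation of these properties from the equation $W\law\sum_{k=1}^mV_k^\lambda W_k$, in which the $V_k$ are uniform spacings. An elementary comparison argument shows that the Fourier transform of $W$ decays faster than exponentially. Hence the density exists and is real analytic, and the support needs no separate study. A second comparison argument gives the exponential moments.

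\bigskip
\noindent Smoothing transformation. Analytic density. Support. Exponential moments.
}

\section{Introduction}

An $m$-ary search tree stores keys in nodes of capacity $m-1$. The first $m-1$ keys fill the root and cut the key space into $m$ intervals. One subtree is attached to each interval, and it is built by the same rule from the later keys that fall there. Take the keys independent and uniform on $[0,1]$. The memory used after $n$ insertions is described by the composition vector $X_n$, whose $i$-th coordinate ($1\leq i\leq m-1$) counts the nodes holding $i-1$ keys. Background can be found in Mahmoud \cite{Mahmoud}.

The fluctuations of $X_n$ are Gaussian up to $m=26$ (see \cite{Mahmoud,Jan}). For $m\geq 27$, Chauvin and Pouyanne \cite{ChaPou} found the expansion
\begin{equation}\label{expansion}
X_n=nv_1+\Re\big(n^{\lambda_2}Wv_2\big)+o(n^{\sigma_2})\quad\text{a.s.}
\end{equation}
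Here $v_1$ and $v_2$ are fixed vectors and $W$ is a complex martingale limit. Among the roots of $(z+1)\cdots(z+m-1)-m!$ in the upper half-plane, $\lambda_2$ is the one with the largest real part, and $\sigma_2=\Re\lambda_2$.

Fill and Kapur \cite{FillKapur} proved that, for $\lambda=\lambda_2$, the variable $W$ solves the \emph{smoothing equation}
\begin{equation}\label{smoothing}
Z\law\sum_{k=1}^mV_k^{\lambda}Z_k .
\end{equation}
In this equation, $V_1,\dots,V_m$ are the lengths of the pieces into which $m-1$ independent uniform points cut $[0,1]$. The $Z_k$ are copies of $Z$, independent of each other and of $\mathcal V=(V_1,\dots,V_m)$. From (\ref{smoothing}), Chauvin, Liu and Pouyanne \cite{CLP12} deduced the following theorem, of which we give a new proof.

\begin{Th}\label{main}
Let $m\geq 27$ and let $W$ be as in (\ref{expansion}).

\smallskip
(i) The law of $W$ has support $\C$.

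\smallskip
(ii) It has a continuous and square integrable density on $\C$.

\smallskip
(iii) There is $\delta>0$ such that $\E e^{\delta|W|}<\infty$. In particular, the exponential generating series of the moments of $W$ converges near the origin.
\end{Th}

In \cite{CLP12}, the support is found first, by a Jacobian computation and a study of multiplicative semigroups of $\C$. It is then used to show, following Liu \cite{Liu} and the continuous-time study \cite{CLP14}, that the Fourier transform tends to zero, and then that it does so at a polynomial rate. The exponential moments come from a Mandelbrot cascade, the uniqueness of the fixed point and a Laplace transform estimate adapted from \cite{CLP14}. Later, Leckey \cite{Leckey} obtained smooth densities for a large class of equations by improving polynomial bounds repeatedly, as Fill and Janson \cite{FillJanson} had done for Quicksort. Damek and Mentemeier \cite{DM} proved absolute continuity under weak hypotheses, by estimating derivatives of the Fourier transform. These two general density theorems take non-degeneracy of the support as a hypothesis and do not identify the support.

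Here the order is reversed. We prove in one step that the Fourier transform of $W$ is at most $\exp(-c|t|^{1/\sigma_2})$ in modulus for $|t|\geq1$. The density is then real analytic, so it cannot vanish on a disc, and (i) and (ii) follow together (Theorem~\ref{density}). Part (iii) is proved directly on the equation, with no cascade and no uniqueness statement (Theorem~\ref{moments}). Both proofs examine the first point at which the desired inequality would fail.

The closest precedent for our Fourier bound is due to Zacharovas \cite{Zach}. He proved exponential decay for the Quicksort characteristic function, by analytic continuation of a Laplace transform, and deduced that the Quicksort density is analytic. Lemma~\ref{decay} below obtains decay of this kind by a real-variable argument. Exponential weights on the Fourier side are also a familiar tool for Boltzmann-type equations \cite{DFT}. The use of a quadratic majorant for exponential moments of fixed points goes back to R\"osler \cite{Rosler}.

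\medskip
Throughout, $m\geq2$ and $\lambda$ is a complex number with real part $\sigma$. The vector $\mathcal V$ is uniform on the simplex $\{v_k\geq0,\ \sum_kv_k=1\}$, and each $V_k$ has density $(m-1)(1-v)^{m-2}$ on $[0,1]$.

\begin{Rem}\label{inputs}
{\rm Apart from (\ref{smoothing}), we use only the following standard facts, all of which are also inputs of \cite{CLP12}. For $m\geq27$, the root $\lambda_2$ is not real and $\frac12<\sigma_2<1$ \cite{Mahmoud,ChaPou}. The variable $W$ is square integrable \cite{ChaPou,FillKapur} and its mean is not zero \cite{Pou}. Given these facts, Theorem~\ref{main} is a special case of Theorems~\ref{density} and~\ref{moments}.}
\end{Rem}

\section{Support and density}

Write $\varphi(t)=\E\exp\big(i\,\Re(\bar tZ)\big)$, $t\in\C$, for the Fourier transform of $Z$. If $Z$ solves (\ref{smoothing}), conditioning on $\mathcal V$ gives
\begin{equation}\label{fourier}
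\varphi(t)=\E\prod_{k=1}^m\varphi\big(tV_k^{\bar\lambda}\big).
\end{equation}

\begin{Th}\label{density}
Suppose that $\lambda$ is not real and that $0<\sigma<1$. Let $Z$ be a solution of (\ref{smoothing}) which is not almost surely zero. Then, for some $c>0$,
\begin{equation}\label{bound}
|\varphi(t)|\leq\exp\big(-c|t|^{1/\sigma}\big)\qquad\text{whenever }|t|\geq1.
\end{equation}
Moreover, $Z$ has a bounded, square integrable, real analytic density on $\C$, and its support is $\C$.
\end{Th}

\noindent{\sc Proof of Theorem \ref{density}.}
For $x\geq0$, set
$$
g(x)=\max_{|t|=x^\sigma}|\varphi(t)|.
$$
This function takes its values in $[0,1]$, and it is continuous because $\varphi$ is uniformly continuous. If $|t|=x^\sigma$, then $|tV_k^{\bar\lambda}|=(xV_k)^\sigma$, so (\ref{fourier}) implies
\begin{equation}\label{sub}
g(x)\leq\E\prod_{k=1}^mg(xV_k),\qquad x\geq0.
\end{equation}
Lemma~\ref{nonlattice} below shows that $g(1)<1$, and Lemma~\ref{decay} then gives (\ref{bound}).

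Identify $\C$ with $\mathbb R^2$. Since $\varphi$ is integrable, $Z$ has the bounded continuous density
$$
f(z_1,z_2)=\frac1{4\pi^2}\int_{\mathbb R^2}e^{-i(t_1z_1+t_2z_2)}\varphi(t)\,dt,
$$
and $\int f^2\leq\sup f<\infty$. As $1/\sigma>1$, the function $e^{R|t|}|\varphi(t)|$ is integrable for every $R$. The integral above therefore converges locally uniformly for $(z_1,z_2)\in\C^2$ and defines an entire function, so $f$ is real analytic on the plane. If some open disc had probability zero, $f$ would vanish on that disc, hence everywhere, contradicting $\int f=1$.
\QED

\begin{Lem}\label{nonlattice}
Under the hypotheses of Theorem~\ref{density}, $|\varphi(t)|<1$ for all $t\neq0$.
\end{Lem}

\pff
Suppose that $|\varphi(t)|=1$ with $t\neq0$. By (\ref{fourier}), $|\varphi(tV_1^{\bar\lambda})|=1$ almost surely. By continuity, $|\varphi(tv^{\bar\lambda})|=1$ for every $v\in\,]0,1[$, which means that $\exp\big(i\,\Re(\bar tv^\lambda Z)\big)$ is almost surely constant. Thus, for any two points $z,z'$ of the support of $Z$,
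$$
\Re\big(\bar t\,v^\lambda(z-z')\big)\in2\pi\mathbb Z,\qquad 0<v<1.
$$
The left-hand side is continuous in $v$ and tends to $0$ with $v$, so it is identically zero. Since $\lambda$ is not real, the argument of $v^\lambda$ takes every value, and this forces $z=z'$.

So $Z$ is a nonzero constant, and (\ref{smoothing}) says that $\sum_kV_k^\lambda=1$ almost surely. By continuity, this identity also holds at the centre of the simplex, where it reads $m^{1-\lambda}=1$. This is impossible because $\sigma<1$.
\QED

\begin{Lem}\label{decay}
Let $g:[0,\infty[\,\to[0,1]$ be continuous and satisfy (\ref{sub}). If $g(1)<1$, then there is $c>0$ such that $g(x)<e^{-cx}$ for all $x\geq1$.
\end{Lem}

\pff
The number
$$
\eta=\int_0^1\big(1-g(y)^m\big)(1-y)^{m-2}\,dy
$$
is positive. Choose $c>0$ so small that $e^cg(1)<1$ and $e^{mc}-1<\eta$, and put $u(x)=e^{cx}g(x)$. Since $\sum_kV_k=1$, the function $u$ also satisfies (\ref{sub}).

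We have $u(1)<1$. If the conclusion fails, there is a smallest $x>1$ with $u(x)=1$. By the inequality between geometric and arithmetic means,
$$
1=u(x)\leq\E\prod_{k=1}^mu(xV_k)\leq\frac1m\sum_{k=1}^m\E\big[u(xV_k)^m\big]=\E\big[u(xV_1)^m\big].
$$
In terms of the density of $V_1$, this says that
$$
\int_0^x\big(u(y)^m-1\big)\Big(1-\frac yx\Big)^{m-2}dy\geq0.
$$
On $[1,x]$, the integrand is nonpositive by the choice of $x$. On $[0,1]$,
$$
u(y)^m-1\leq(e^{mc}-1)-\big(1-g(y)^m\big)
\quad\text{and}\quad
(1-y)^{m-2}\leq\Big(1-\frac yx\Big)^{m-2}\leq1 .
$$
So the integral is at most $e^{mc}-1-\eta<0$, a contradiction.
\QED

\begin{Rem}
{\rm The support and density statements of \cite[Theorems 3 and 6(i)]{CLP12} concern any non real $\lambda$ with $\sigma>0$ and any solution with nonzero mean. Theorem~\ref{density} contains them. Indeed, taking expectations in (\ref{smoothing}) gives $1=|m\E V_1^\lambda|<m\E V_1^\sigma$, and since $m\E V_1=1$ this implies $\sigma<1$.}
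\end{Rem}

\section{Exponential moments}

It remains to prove Theorem~\ref{main}(iii), which is the case $Z=W$ of the next result.

\begin{Th}\label{moments}
If $\sigma>\frac12$, then every square integrable solution $Z$ of (\ref{smoothing}) satisfies $\E e^{\delta|Z|}<\infty$ for some $\delta>0$.
\end{Th}

\pff
Multiplying $Z$ by a positive constant, we may assume that $\E|Z|^2\leq1$, so that $\E|Z|\leq1$. Since $2\sigma>1$ and $\sum_kV_k=1$, the number $\rho=\E\sum_kV_k^{2\sigma}$ is less than $1$. Fix $K>2^{m+2}/(1-\rho)$.

Let $\Phi(y)=e^y-1-y$, which is increasing on $[0,\infty[$. For a truncation level $N>0$, consider the continuous function
$$
h(r)=\E\,\Phi\big(\min(r|Z|,N)\big),\qquad r\geq0.
$$
We claim that
\begin{equation}\label{claim}
h(r)<Kr^2\qquad\text{for }0<r\leq1/K.
\end{equation}
Since $K$ does not depend on $N$, letting $N\to\infty$ will give $\E\,\Phi(|Z|/K)\leq1/K$, and hence the theorem with $\delta=1/K$.

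We have $\Phi(\min(y,N))\leq e^Ny^2$, so dominated convergence shows that $h(r)/r^2\to\frac12\E|Z|^2<K$ as $r\to0$. Therefore, if (\ref{claim}) fails, there is a smallest $r\in\,]0,1/K]$ with $h(r)=Kr^2$. For this $r$, let $Y_k=\min(rV_k^\sigma|Z_k|,N)$. Given $\mathcal V$, the $Y_k$ are independent, and the minimality of $r$ gives
\begin{align*}
\E\big[\Phi(Y_k)\mid\mathcal V\big]&=h(rV_k^\sigma)\leq Kr^2V_k^{2\sigma},\\
\E\big[e^{Y_k}-1\mid\mathcal V\big]&=\E\big[Y_k+\Phi(Y_k)\mid\mathcal V\big]\leq r+Kr^2\leq2r\leq1.
\end{align*}
By the triangle inequality, $\min\big(r|\sum_kV_k^\lambda Z_k|,N\big)\leq\sum_kY_k$. Moreover, expanding $\prod_k\big(1+(e^{Y_k}-1)\big)$ gives
$$
\Phi\Big(\sum_{k=1}^mY_k\Big)=\sum_{k=1}^m\Phi(Y_k)+\sum_{|I|\geq2}\ \prod_{k\in I}\big(e^{Y_k}-1\big),
$$
where $I$ runs over subsets of $\{1,\dots,m\}$. Taking expectations and using (\ref{smoothing}), we obtain
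$$
Kr^2=h(r)\leq\E\,\Phi\Big(\sum_{k=1}^mY_k\Big)\leq\rho Kr^2+2^m(2r)^2.
$$
Thus $K(1-\rho)\leq2^{m+2}$, contrary to the choice of $K$. This proves (\ref{claim}).
\QED

\begin{Rem}
{\rm For $\frac12<\sigma<1$, the isotropic stable variable $S$ with Fourier transform $\exp(-|t|^{1/\sigma})$ satisfies (\ref{fourier}), so the exponent in Theorem~\ref{density} cannot be improved in general. If $\lambda=\lambda_2$ and $S$ is independent of $W$, then $W+S$ is again a solution, with nonzero mean and infinite variance (see \cite{MM} for the description of all solutions). Hence square integrability cannot be dropped from Theorem~\ref{moments}. In \cite[Theorem 6(ii)]{CLP12}, it is assumed implicitly, through the appeal to uniqueness.}
\end{Rem}

\end{document}
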